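\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Conf}{{\rm C}}

\begin{document}
\title{On quasimorphisms on homeomorphism groups: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky, K\k{e}dra, Marcinkowski and Shelukhin determined when the Gambaudo--Ghys integral of a braid quasimorphism is defined on homeomorphisms, and showed that it then yields a semi-bounded cocycle and a $C^0$-continuous quasimorphism. We give a short elementary proof of their theorem. It rests on the fact that a homogeneous quasimorphism vanishing on braids in a cell is bounded on paths of small diameter, which follows from the compactness of the closed cell. The proof uses neither mapping class groups nor local contractibility of homeomorphism groups, and it is the same in all dimensions.
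\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $M$ be a compact connected oriented smooth manifold of dimension at least two, possibly with boundary, and let $\mu$ be the probability measure of a volume form $\omega$. Write $\Homeo_0(M)$ for the group of all homeomorphisms isotopic to the identity, and $\Homeo_0(M,\mu)$ for the subgroup of those which preserve $\mu$ and equal the identity near $\partial M$. Fix $n\geq1$ and let $X=\Conf_n(M)\subseteq M^n$ be the space of ordered $n$-tuples of distinct points. The pure and the full braid groups are $P_n(M)=\pi_1(X,z)$ and $B_n(M)=\pi_1(X/S_n,[z])$. Let $\Delta\subset M$ be an open cell of full measure containing the points of $z$, as in Section~\ref{S:prelim}, and let $P_n(\Delta)$ be the image of $\pi_1(\Conf_n(\Delta),z)$ in $P_n(M)$.

An isotopy from the identity to $f$ moves a configuration $x$ along a path. Closing this path through $\Delta$ gives a braid $\gamma(f,x)\in P_n(M)$. For a homogeneous quasimorphism $\varphi\colon P_n(M)\to\R$ put
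\begin{equation}\label{Eq:GG}
\Psi(f)=\int_X\varphi(\gamma(f,x))\,d\mu^n(x).
\end{equation}
For volume preserving diffeomorphisms this construction is due to Gambaudo and Ghys \cite{GG} and to Polterovich \cite{Pol}. For homeomorphisms the integral may diverge. We call $\Psi$ \emph{well defined} if, for every $f\in\Homeo_0(M)$, the integrand is integrable and does not depend on the isotopy. Our purpose is to give a simple proof of the following theorem of Brandenbursky, K\k{e}dra, Marcinkowski and Shelukhin \cite[Theorem 1.1]{BKMS}.

\begin{theorem}\label{T:main}
Let $\varphi$ be a homogeneous quasimorphism on $P_n(M)$ which is zero on the centre. Then $\Psi$ is well defined if and only if $\varphi$ vanishes on $P_n(\Delta)$. In that case the following hold.
\begin{enumerate}
\item The cocycle $\delta\Psi(f,g)=\Psi(f)+\Psi(g)-\Psi(fg)$ is semi-bounded, meaning that $\sup_g|\delta\Psi(f,g)|<\infty$ for each $f\in\Homeo_0(M)$.
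\item On the $\mu$-preserving elements of $\Homeo_0(M)$ the function $\Psi$ is a quasimorphism, and its homogenization $\overline\Psi$ is $C^0$-continuous.
\item Suppose that $\varphi$ extends to a quasimorphism on $B_n(M)$. If $\varphi\neq0$, then $\overline\Psi\neq0$ on $\Homeo_0(M,\mu)$. If $\varphi$ is not a homomorphism, then neither is the restriction of $\overline\Psi$ to $\Homeo_0(M,\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BKMS}, either $M$ is a closed surface of positive genus, or $\dim M\geq3$ and $n=1$. In the second case $P_n(\Delta)$ is trivial. The proof below needs neither restriction.

Vanishing on the centre is a standing assumption, as in the proof in \cite{BKMS}. On closed surfaces of positive genus it is also necessary. Indeed, inserting a loop of homeomorphisms into the isotopy changes the integrand by the value of $\varphi$ on the central braid traced by that loop. The centre is trivial in genus at least two, and on the torus it is traced by loops of translations \cite{PR}.
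\end{remark}

\subsection*{Earlier work}
The main difficulty is to bound the integrand. For surfaces, the proof in \cite{BKMS} first uses the local contractibility theorem \cite{EK} to split $f$ into homeomorphisms with small isotopies. It then factors each resulting braid into a disc braid and a braid with piecewise geodesic strands. Braids of the latter kind are shown to be finite in number modulo the centre, by means of the Birman exact sequence, intersection numbers and the Alexander method. The case $n=1$ and statement (3) are quoted from earlier papers. Brandenbursky \cite{Br26} has recently proved a version for nonorientable surfaces, where the bound again comes from a finite set of braids.

\subsection*{Short paths}
We do not factor or count braids. We regard $\varphi$ as a function on paths in $X$ and show that it is bounded on paths of small diameter (Lemma~\ref{L:short}). The reason is that $\varphi$ vanishes on small loops. Hence its value on a small path depends, up to a bounded error, only on where the ends of the path lie in the closed cell. A finite cover of the closed cell leaves finitely many possibilities. The bound on the integrand then follows from the uniform continuity of $f$.

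This lemma and its use are the new part of the paper. The other steps are adapted from known arguments and are proved in full. The divergent example follows \cite{BKMS}, and the passage from local boundedness to continuity is Shtern's \cite{Sh}. The polynomial in (3) goes back to Ishida \cite{Ish}; see also \cite{Br15}. The device of obtaining it by varying the invariant density appears in \cite{Br26}, as does the use of Moser's theorem to make pushing maps measure preserving.

\section{Preliminaries}\label{S:prelim}

\subsection*{Quasimorphisms}
A real function $\psi$ on a group is a quasimorphism if its defect $\sup_{a,b}|\psi(ab)-\psi(a)-\psi(b)|$ is finite. The homogenization $\overline\psi(a)=\lim_k\psi(a^k)/k$ then exists and differs from $\psi$ by at most the defect. Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements \cite[Section 2.2]{Cal}. Throughout, $\varphi$ is as in Theorem~\ref{T:main} and $D$ is its defect.

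\subsection*{Volume forms}
We use Moser's theorem in the following form \cite{Mos,Ban}. If $\omega_0,\omega_1$ are positive volume forms on $M$ of equal total volume, then there is a smooth isotopy $h_t$ with $h_0={\rm Id}$ and $h_1^*\omega_1=\omega_0$. If $\omega_1-\omega_0$ has compact support in a connected open subset $N$ of the interior of $M$, then the isotopy can be chosen with compact support in $N$.

\subsection*{The main construction}
As in \cite{BKMS}, $\Delta$ is the open top cell of a CW-decomposition of $M$ with one top cell, and $\mu(\Delta)=1$. Its characteristic map is a continuous surjection $\overline\BB\to M$ from a closed Euclidean ball, and it maps the open ball $\BB$ homeomorphically onto $\Delta$. Let $\chi\colon\overline\BB^n\to M^n$ be the $n$-th power of this map. We give $M^n$ a product Riemannian metric. Paths are concatenated from right to left, and $\simeq$ denotes homotopy in $X$ relative to the ends.

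Fix a Borel family of paths $\ell_x\colon[0,1]\to X$ from $z$ to $x$, for $x\in X$, such that
\begin{equation}\label{Eq:ell}
\ell_x(t)\in\Conf_n(\Delta)\quad\text{for all }t<1.
\end{equation}
Any such family will do. The straight paths of \cite{BKMS} satisfy \eqref{Eq:ell}, but they are defined only almost everywhere. Since a homeomorphism need not preserve null sets, we complete the family (compare \cite{Br26}). Fix a dense sequence $w_j$ in $\Conf_n(\BB)$ and paths in $\Conf_n(\Delta)$ from $z$ to $\chi(w_j)$. Let $\tilde x$ be the lexicographically least point of $\chi^{-1}(x)$, and take the least $j$ for which the segment from $w_j$ to $\tilde x$ has no collisions. For the missing $x$, let $\ell_x$ go to $\chi(w_j)$ and then follow the image of this segment. All these choices are Borel in $x$.

For a path $c$ in $X$ from $x$ to $y$ define
\[
\varphi(c)=\varphi\big([\ell_y^{-1}*c*\ell_x]\big).
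\]
This number depends only on the class of $c$ under $\simeq$, and
\begin{equation}\label{Eq:add}
\varphi(c^{-1})=-\varphi(c),\qquad |\varphi(c'*c)-\varphi(c')-\varphi(c)|\leq D .
\end{equation}
For a loop $c$ it depends only on the free homotopy class, by conjugation invariance.

Given an isotopy $f_t$ from the identity to $f$, let $\tau_f(x)$ be the path $t\mapsto f_t(x)$ in $X$. Put
\[
\gamma(f,x)=[\ell_{f(x)}^{-1}*\tau_f(x)*\ell_x],\qquad
u_f(x)=\varphi(\gamma(f,x))=\varphi(\tau_f(x)),\qquad
\|f\|=\sup_{x\in X}|u_f(x)| .
\]
The function $u_f$ is Borel. For a path $c$ from $x$ to $y$, the square $(s,t)\mapsto f_t(c(s))$ shows that
\begin{equation}\label{Eq:square}
\tau_f(y)\simeq f(c)*\tau_f(x)*c^{-1}.
\end{equation}

The next lemma is a form of an observation of Gottlieb \cite{Got}.

\begin{lemma}\label{L:centre}
Let $s$ be a path from $x$ to $f(x)$ such that $f(\lambda)\simeq s*\lambda*s^{-1}$ for all loops $\lambda$ in a generating set of $\pi_1(X,x)$. Then $u_f(x)=\varphi(s)$.
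\end{lemma}

\begin{proof}
By \eqref{Eq:square}, the path $\tau_f(x)$ has the same property as $s$. Hence $s^{-1}*\tau_f(x)$ is central in $\pi_1(X,x)$. Multiplication by a central element does not change the value of $\varphi$.
\end{proof}

In particular, $u_f$ does not depend on the isotopy. Concatenating isotopies and applying \eqref{Eq:add}, we get
\begin{equation}\label{Eq:cocycle}
|u_{fg}(x)-u_f(g(x))-u_g(x)|\leq D
\end{equation}
for all $f,g\in\Homeo_0(M)$ and all $x\in X$.

\section{Proofs}\label{S:proofs}

The proof of the theorem uses Lemmas~\ref{L:short} and~\ref{L:push}, which are proved at the end of the section independently of it. We repeatedly use that the diagonals of $M^n$ have codimension at least two, so that a connected open set stays path connected when they are removed.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $\varphi$ vanishes on $P_n(\Delta)$. We claim that
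\begin{equation}\label{Eq:bounded}
\text{$\|f\|$ is finite for every $f$, and is bounded on a neighbourhood of the identity.}
\end{equation}
This implies that $\Psi$ is well defined.

By Lemma~\ref{L:short}, there are $\varepsilon,K>0$ such that $|\varphi(c)|\leq K$ for all paths $c$ of diameter less than $\varepsilon$. Cover $M^n$ by finitely many connected open sets $V_i$ such that both $V_i$ and $f(V_i)$ have diameter less than $\varepsilon$, and pick $p_i\in V_i\cap\Conf_n(\Delta)$. Each $x\in X$ is reached from some $p_i$ by a path $c$ in $V_i\cap X$. Since $|\varphi(c)|\leq K$ and $|\varphi(f(c))|\leq K$, formulas \eqref{Eq:square} and \eqref{Eq:add} give
\[
\|f\|\leq\max_i|u_f(p_i)|+2K+2D<\infty .
\]

A cover chosen for the identity also serves for all nearby $f$. So it remains to bound $u_f(p)$ for one fixed $p\in\Conf_n(\Delta)$ and all $f$ near the identity. The group $\pi_1(X,p)$ is finitely generated, by induction on $n$ using the Fadell--Neuwirth fibrations \cite{FN}. Choose finitely many generating loops in the interior of $X$. If $f$ is close enough to the identity, then each point $y$ of these loops is joined to $f(y)$ by a unique shortest geodesic, which lies in $X$, has length less than $\varepsilon$ and varies continuously with $y$. These geodesics form a homotopy from each generating loop $\lambda$ to $f(\lambda)$. Thus the geodesic $s$ from $p$ to $f(p)$ satisfies the hypothesis of Lemma~\ref{L:centre}, and $|u_f(p)|=|\varphi(s)|\leq K$. This proves \eqref{Eq:bounded}.

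Conversely, suppose that $\varphi(\lambda)\neq0$ for a loop $\lambda$ in $\Conf_n(\Delta)$. Identify $\Delta$ with $\BB$, and choose disjoint round open balls $N_k\subset\Delta$ shrinking to a point of $\Delta$. Contracting $\BB$ affinely onto $N_k$ freely homotopes $\lambda$ into $\Conf_n(N_k)$. So Lemma~\ref{L:push} gives $\mu$-preserving diffeomorphisms $f_k$, with isotopies supported in $N_k$, and nonempty open sets $E_k\subset\Conf_n(N_k)$ on which $u_{f_k^m}=m\varphi(\lambda)$ for all $m\in\Z$. Choose integers $m_k$ with
\[
(-1)^k\,m_k\,\varphi(\lambda)\,\mu^n(E_k)\geq1 .
\]
Let $f$ equal $f_k^{m_k}$ on each $N_k$ and the identity elsewhere. The diameters of the $N_k$ tend to zero, so the isotopies of all the $f_k^{m_k}$ can be run simultaneously, and $f\in\Homeo_0(M,\mu)$. We have $u_f=m_k\varphi(\lambda)$ on $E_k$. Hence the positive and the negative parts of $u_f$ both have infinite integral, and $\Psi(f)$ is not defined.

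From now on $\varphi$ vanishes on $P_n(\Delta)$.

\noindent{\bf (1)} Integrating \eqref{Eq:cocycle} gives
\begin{equation}\label{Eq:delta}
|\delta\Psi(f,g)|\leq D+\Big|\int_X(u_f-u_f\circ g)\,d\mu^n\Big|\leq D+2\|f\| .
\end{equation}

\noindent{\bf (2)} If $g$ preserves $\mu$, the integral in \eqref{Eq:delta} is zero. So on $\mu$-preserving homeomorphisms $\Psi$ is a quasimorphism of defect at most $D$. By \eqref{Eq:bounded}, $|\Psi|\leq C$ on a neighbourhood $\mathcal U$ of the identity, for some $C$. Fix a $\mu$-preserving $f$ and $k\geq1$. For all $\mu$-preserving $g$ close enough to $f$ we have $g^kf^{-k}\in\mathcal U$, and then
\[
k\,|\overline\Psi(g)-\overline\Psi(f)|\leq|\Psi(g^k)-\Psi(f^k)|+2D\leq C+3D .
\]
As $k$ is arbitrary, $\overline\Psi$ is continuous at $f$.

\noindent{\bf (3)} After homogenizing, we may assume that the extension of $\varphi$ is homogeneous. Two loops in $X$ which differ by a relabelling of the points define conjugate elements of $B_n(M)$, so $\varphi$ takes the same value on them.

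Given $\beta\in P_n(M)$, apply Lemma~\ref{L:push} with $N$ the interior of $M$ and a loop representing $\beta$. We obtain $f$ and balls $U_1,\dots,U_n$ fixed pointwise by $f$. By the previous paragraph, $u_{f^k}=k\varphi(\beta)$ on $U_{\sigma(1)}\times\dots\times U_{\sigma(n)}$ for every $\sigma\in S_n$.

Put $\mu_0=\mu$, and for $1\leq i\leq n$ let $\mu_i$ be a probability measure with a smooth density supported in $U_i$. All these measures are $f$-invariant. For $a=(a_0,\dots,a_n)\in\R^{n+1}$ define
\[
R_f(a)=\sum_{0\leq i_1,\dots,i_n\leq n}a_{i_1}\cdots a_{i_n}\,
\lim_{k\to\infty}\frac1k\int_X u_{f^k}\,d(\mu_{i_1}\times\dots\times\mu_{i_n}).
\]
The limits exist because, by \eqref{Eq:cocycle} and invariance, each integral is a quasimorphism as a function of $k$. Thus $R_f$ is a homogeneous polynomial of degree $n$, and its coefficient of $a_1\cdots a_n$ is $n!\,\varphi(\beta)$.

Let $a$ lie in the open simplex $\{a_i>0,\ \sum a_i=1\}$. Then $\nu=\sum a_i\mu_i$ is the probability measure of a volume form, and Moser's theorem gives a diffeomorphism $h\in\Homeo_0(M)$ with $h_*\mu=\nu$. As $f$ preserves $\nu$, the conjugate $g=h^{-1}fh$ lies in $\Homeo_0(M,\mu)$. Applying \eqref{Eq:cocycle} to both sides of $hg^k=f^kh$ gives $|u_{g^k}-u_{f^k}\circ h|\leq2\|h\|+2D$ for all $k$. Therefore
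\begin{equation}\label{Eq:poly}
\overline\Psi(h^{-1}fh)=\lim_{k\to\infty}\frac1k\int_Xu_{f^k}\,d\nu^n=R_f(a).
\end{equation}
A nonzero homogeneous polynomial cannot vanish on the whole open simplex. So if $\varphi(\beta)\neq0$, then \eqref{Eq:poly} is nonzero for some $a$.

If $\varphi(\beta\beta')\neq\varphi(\beta)+\varphi(\beta')$, choose $f$ and $f'$ for $\beta$ and $\beta'$ with the same balls $U_i$. Then $ff'$ serves for $\beta\beta'$, and the coefficient of $a_1\cdots a_n$ in $R_{ff'}-R_f-R_{f'}$ is nonzero. Since $h$ depends only on $a$, formula \eqref{Eq:poly} shows that $\delta\overline\Psi(h^{-1}fh,h^{-1}f'h)\neq0$ for some $a$.
\end{proof}

It remains to prove the two lemmas. The first is the key estimate.

\begin{lemma}\label{L:short}
If $\varphi$ vanishes on $P_n(\Delta)$, then there are $\varepsilon,K>0$ such that $|\varphi(c)|\leq K$ for every path $c$ in $X$ of diameter less than $\varepsilon$.
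\end{lemma}

\begin{proof}
By the compactness of $M^n$ and the Lebesgue number lemma, it suffices to find, for each $p\in M^n$, an open neighbourhood $V$ such that $\varphi$ is bounded on paths in $V\cap X$. Note that $p$ may lie on a diagonal.

Choose a homotopy $h_t\colon M\to M$ through injective maps with $h_0={\rm Id}$ and $h_1(p)\in\Delta^n$. To obtain one, push $M$ off its boundary along a collar, and then move the finitely many points of $p$ into $\Delta$ by an isotopy. The set $W=h_1^{-1}(\Delta)^n$ is an open neighbourhood of $p$, and $h_t$ freely homotopes every loop in $W\cap X$ into $\Conf_n(\Delta)$. Hence $\varphi$ vanishes on all loops in $W\cap X$. By \eqref{Eq:ell}, it also vanishes on all paths in $\Conf_n(\Delta)$.

Let $V$ be an open neighbourhood of $p$ with $\overline V\subset W$. Cover the compact set $\chi^{-1}(\overline V)$ by finitely many convex, relatively open subsets $Q_j$ of $\overline\BB^n$ contained in $\chi^{-1}(W)$. The sets
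\[
A_j=\chi\big(Q_j\cap\Conf_n(\BB)\big)\subset W\cap\Conf_n(\Delta)
\]
are path connected, and they cover $V\cap\Conf_n(\Delta)$.

Suppose that two paths $c,c'$ in $V\cap X$ both start in $A_j$ and both end in $A_k$. Join their ends by paths $a$ in $A_j$ and $b$ in $A_k$, so as to form a loop $(c')^{-1}*b*c*a$ in $W\cap X$. As $\varphi$ vanishes on this loop, on $a$ and on $b$, formula \eqref{Eq:add} gives
\[
|\varphi(c)-\varphi(c')|\leq3D .
\]
There are finitely many pairs $(j,k)$. So $\varphi$ is bounded on the paths in $V\cap X$ whose ends lie in $\Conf_n(\Delta)$.

Finally, let $c$ be any path in $V\cap X$, from $x$ to $y$. Let $a$ and $b$ be final segments of $\ell_x$ and $\ell_y$ short enough to lie in $V$. By \eqref{Eq:ell}, the path $b^{-1}*c*a$ has its ends in $\Conf_n(\Delta)$, and $\varphi(a)=\varphi(b)=0$. Thus $\varphi(c)$ is within $2D$ of $\varphi(b^{-1}*c*a)$, which has just been bounded.
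\end{proof}

\begin{lemma}\label{L:push}
Let $N$ be a connected open subset of the interior of $M$, and let $\lambda$ be a loop in $\Conf_n(N)$ based at $p=(p_1,\dots,p_n)$. There is a $\mu$-preserving diffeomorphism $f$, with an isotopy from the identity compactly supported in $N$, such that $\tau_f(p)\simeq\lambda$ and $f$ is the identity on disjoint open balls $U_i\subset N$ around the points $p_i$. Moreover, $u_{f^k}=k\varphi(\lambda)$ on $U_1\times\dots\times U_n$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Make $\lambda$ smooth and extend it to an isotopy compactly supported in $N$. The resulting diffeomorphism $g$ fixes each $p_i$ and preserves orientation. After a further isotopy supported near the $p_i$ and fixing them, $g$ is the identity near each $p_i$; see \cite[Chapter 8]{Hir} for both steps. The form $g^*\omega-\omega$ now has integral zero and compact support in the connected set $N\setminus\{p_1,\dots,p_n\}$. Moser's theorem gives an isotopy $h_t$, compactly supported in this set, such that $f=gh_1$ preserves $\omega$. This $f$ has the required properties. For $x\in U_1\times\dots\times U_n$, formula \eqref{Eq:square} shows that the loop $\tau_f(x)$ is freely homotopic to $\lambda$. The last assertion follows by homogeneity.
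\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} A.~Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord}, Enseign. Math. (2) \textbf{20} (1974), 127--131.

\bibitem{Br15} M.~Brandenbursky, \emph{Bi-invariant metrics and quasi-morphisms on groups of Hamiltonian diffeomorphisms of surfaces}, Internat. J. Math. \textbf{26} (2015), 1550066.

\bibitem{Br26} M.~Brandenbursky, \emph{Quasimorphisms and bounded cohomology of transformation groups of nonorientable surfaces}, arXiv:2611.02847.

\bibitem{BKMS} M.~Brandenbursky, J.~K\k{e}dra, M.~Marcinkowski and E.~Shelukhin, \emph{On quasimorphisms and distortion in homeomorphism groups}, arXiv:2512.15375.

\bibitem{Cal} D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{EK} R.~D.~Edwards and R.~C.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

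\bibitem{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{GG} J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem{Got} D.~H.~Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. \textbf{87} (1965), 840--856.

\bibitem{Hir} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics \textbf{33}, Springer, 1976.

\bibitem{Ish} T.~Ishida, \emph{Quasi-morphisms on the group of area-preserving diffeomorphisms of the $2$-disk via braid groups}, Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 43--51.

\bibitem{Mos} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{PR} L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of surface braid groups}, Ann. Inst. Fourier \textbf{49} (1999), 417--472.

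\bibitem{Pol} L.~Polterovich, \emph{Floer homology, dynamics and groups}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 417--438.

\bibitem{Sh} A.~I.~Shtern, \emph{Remarks on pseudocharacters and the real continuous bounded cohomology of connected locally compact groups}, Ann. Global Anal. Geom. \textbf{20} (2001), 199--221.

\end{thebibliography}

\end{document}
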